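\documentclass{svproc}
\usepackage{url}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\mainmatter
\title{Separating Fixed-Angle QAOA from Quantum Annealing on Number Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fixed-Angle QAOA v. QA}
\institute{}
\maketitle

\begin{abstract}
Benchmarks on small instances of the Number Partitioning Problem have ranked Quantum Annealing above the Quantum Approximate Optimization Algorithm (QAOA), even when metaheuristics tune the QAOA angles. In this paper, we prove that QAOA comes out ahead asymptotically, and that it needs no optimizer to do so. For $n$ independent uniform weights and any constant $C$, we compute in polynomial time, without seeing the instance, angles for a standard $n$-qubit QAOA circuit of polynomial depth. One measurement of this circuit gives a partition of discrepancy at most $n^{-C\log n}$ with probability $1-O(1/n)$. This is the scale of the best known polynomial-time classical algorithms. In contrast, every instance-independent annealing schedule, with any driver, needs time $\Omega(1/(n\varepsilon))$ to reach a small discrepancy $\varepsilon$. Constant-depth QAOA with bounded angles is also limited to inverse-polynomial discrepancy, whichever optimizer is used. The construction rests on a method for addressing individual qubits with only the two global QAOA operations when the weights are unknown.
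\end{abstract}

\section{Introduction}
Many combinatorial optimization problems can be written as Quadratic Unconstrained Binary Optimization (QUBO) models, or equivalently as Ising Hamiltonians. Two general quantum methods apply to such models: the gate-based Quantum Approximate Optimization Algorithm (QAOA) \cite{fgg} and Quantum Annealing (QA) \cite{kn}. Mazumder, Sen and Sen \cite{mss} compared them on the Number Partitioning Problem (NPP). They tuned depth-two QAOA with four metaheuristics on instances of up to $12$ numbers. The metaheuristics improved its accuracy, but QA remained the best method. Experiments of this size cannot show how the methods scale, or whether the ranking is due to QAOA itself or to the way its angles are chosen.

Earlier theory does not settle these questions. For NPP, Headley and Wilhelm \cite{hw} obtained instance-independent angles for constant-depth QAOA with a Grover mixer, which lower the expected cost by a constant factor. Adiabatic evolution for NPP was studied in \cite{stt}, and the demands that NPP places on the precision and energy range of an annealer were noted in \cite{denchev,sy}. QAOA is known to outperform QA on specially constructed instances \cite{sl,bj}, and fixed-angle QAOA solves specially constructed oracle problems \cite{herman}. Global controls are universal for suitably designed Hamiltonians \cite{lloyd,mbz,werner}. Generic edge weights give QAOA an exponentially large Lie algebra \cite{mao}, but this alone yields neither a depth bound nor instance-independent angles. The work closest to ours is a recent preprint \cite{sk} showing that fixed-angle QAOA approaches the ground-state energy per spin of the Sherrington--Kirkpatrick model. It does so by making QAOA carry out a classical algorithm, a strategy that we share. It works in the infinite-size limit at constant accuracy, and it gives no depth bound or efficient way to find the angles.

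In this paper, we show that standard QAOA of polynomial depth, with efficiently computed and instance-independent angles, reaches discrepancy $n^{-C\log n}$ for any constant $C$ (Theorem~\ref{thm:main}). We also show that polynomial-time QA with any instance-independent schedule (Theorem~\ref{thm:qa}) and constant-depth QAOA with any optimizer of bounded range (Theorem~\ref{thm:meta}) stay at discrepancy $n^{-O(1)}$. To our knowledge, this is the first guarantee of superpolynomially small discrepancy for polynomial-depth QAOA. It also appears to be the first superpolynomial separation of QAOA from all such annealing schedules on a standard random QUBO ensemble. The results are asymptotic and are established by proof. We report no experiments and claim no speedup over classical algorithms.

\section{Background Work}
Throughout, $\log$ is to base $2$ and $n$ is sufficiently large. Implied constants may depend on $C$.

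\subsection{Number Partitioning Problem}
An instance consists of weights $a_1,\dots,a_n$ drawn independently and uniformly from $[0,1]$. A partition is a vector $x\in\{\pm1\}^n$. Its discrepancy $d$, and the approximation ratio $R$ used in \cite{mss}, are given by
\begin{equation}
d(x)=\Big|\sum_i a_ix_i\Big|,\qquad R-1=\frac{d(x)}{c},\qquad c=\sum_i a_i .
\end{equation}
Since $c=\Theta(n)$ with high probability, we state all results in terms of $d$. The optimal discrepancy is of order $\sqrt n\,2^{-n}$ in probability \cite{kklo,bcmn}. The differencing method of Karmarkar and Karp reaches $n^{-\Theta(\log n)}$ \cite{kk,yakir}. No polynomial-time algorithm is known to improve the order of this exponent, and there is evidence that it cannot be improved by much \cite{ms,vv}.

\subsection{Quantum Annealing}
The problem Hamiltonian and the mixer Hamiltonian are
\begin{equation}
H=\Big(\sum_i a_iZ_i\Big)^2,\qquad B=\sum_i X_i .
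\end{equation}
Thus $H|x\rangle=h(x)|x\rangle$ with $h(x)=d(x)^2$, and $\|H\|\le n^2$.

We use a generous model of QA. A \emph{schedule} consists of an initial state and a piecewise continuous Hamiltonian $A(t)+f(t)H$ on a finite time interval. The driver $A(t)$ may have any strength and may act on ancilla qubits, and $f$ may take either sign. At the end, the $n$ problem qubits are measured in the computational basis. The \emph{cost time} of the schedule is $T=\int|f(t)|\,dt$. For an annealer with $|f|\le1$, the annealing time is at least $T$.

\subsection{Quantum Approximate Optimization Algorithm (QAOA)}
Depth-$p$ QAOA measures the state $U(a)|+\rangle^{\otimes n}$, where
\begin{equation}\label{eq:qaoa}
U(a)=e^{-i\beta_pB}e^{-i\gamma_pH}\cdots e^{-i\beta_1B}e^{-i\gamma_1H}.
\end{equation}
Any product of exponentials of $B$ and $H$ has this form after inserting zero angles. QAOA is a schedule with $T=\sum_j|\gamma_j|$. Its gate count, however, is $O(pn^2)$ whatever the value of $T$. Indeed, $e^{-i\gamma H}$ is, up to a phase, a product of commuting two-qubit rotations whose angles $2\gamma a_ia_j$ are taken modulo $2\pi$. Each rotation needs only inverse-polynomial precision when $p$ is polynomial. We call the angles \emph{fixed} if they do not depend on $a$.

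\subsection{Standard Tools}\label{sec:tools}
\paragraph{Product formulas:} For Hermitian operators and $t\ge0$, with $s=\sqrt{t/r}$, we have in operator norm
\begin{align}
\Big(\prod_j e^{-itA_j/r}\Big)^r&=e^{-it\sum_jA_j}+O\Big(t^2\big(\textstyle\sum_j\|A_j\|\big)^2/r\Big),\label{eq:sum}\\
\big(e^{-isA}e^{-isG}e^{isA}e^{isG}\big)^r&=e^{-t[A,G]}+O\big(t^{3/2}(\|A\|+\|G\|)^3/\sqrt r\big).\label{eq:comm}
\end{align}

\paragraph{Anti-concentration:} If $Q$ is a nonzero real polynomial of degree at most $4$ and $a$ is uniform on $[0,1]^n$, then $\Pr(|Q(a)|\le\theta)=O((\theta/\|Q\|_{L^2})^{1/4})$, with an absolute constant \cite[Theorem 8]{cw}.

\paragraph{Phase estimation:} Let $y\in[0,1)$. Hadamard gates, the gates $e^{-i\pi2^jyZ}$ for $0\le j<\ell$, and an inverse Fourier transform on $\ell$ qubits give an $\ell$-bit estimate of $y$. For $k\ge1$, its error modulo $1$ is at least $k2^{-\ell}$ with probability $O(1/k)$ \cite[Section 5.2]{nc}.

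\paragraph{Reversible computation:} A classical computation with time $t$ and space $S$, input included, can be performed by a uniform reversible circuit with $(tS)^{O(1)}$ gates on $O(S\log t)$ bits that restores its workspace \cite{bennett}.

\section{Proposed Approach}
Our QAOA circuit acts as a small computer. It uses its own $n$ qubits to read the weights, runs a differencing algorithm, and ends in the resulting partition. The difficulty is that $B$ and $H$ act on all qubits at once, and that the angles must be chosen without knowing $H$. Section~\ref{sec:rank} shows that one extra Hamiltonian $D$ would allow us to address each qubit by the rank of its weight. Section~\ref{sec:compile} builds $D$ from $B$ and $H$. Section~\ref{sec:diff} gives a differencing algorithm that fits in the available space.

Unless stated otherwise, qubits are named by rank, so that $a_1<\dots<a_n$. This is only notation, since \eqref{eq:qaoa} does not refer to the order of the qubits.

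\subsection{Addressing Qubits by Rank}\label{sec:rank}
Define
\begin{equation}
D=\sum_i g_iX_i,\qquad g_i=a_i^2\sum_{j\ne i}a_j^2,\qquad \omega_{ij}=2(g_i-g_j).
\end{equation}
Since $g_i-g_j=(a_i^2-a_j^2)\sum_{k\ne i,j}a_k^2$, we have $0<\omega_{ij}\le2n$ for $i>j$. Put $\delta=n^{-20}$ and $\kappa=n^{-96}$. Call an instance \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item $a_1\ge\kappa$, and $a_{i+1}-a_i\ge\kappa$ for all $i<n$.
\item The numbers $\omega_{ij}$ with $i>j$ lie in pairwise different windows $I_w=[w\delta+\kappa,(w+1)\delta-\kappa]$, where $w\in\{1,\dots,2n/\delta\}$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
A random instance is regular with probability $1-O(1/n)$.
\end{lemma}
\begin{proof}
We use the unsorted, independent weights. The first condition fails with probability $O(n^2\kappa)$. For a nonzero integer vector $v$ and a real $y$, consider
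\[
Q=\sum_iv_ig_i-y=\sum_{i<j}(v_i+v_j)a_i^2a_j^2-y .
\]
Some $v_i+v_j$ is a nonzero integer. The product of the quadratic Legendre polynomials on $[0,1]$ in $a_i$ and in $a_j$ is orthogonal to every monomial of $Q$ except $a_i^2a_j^2$. Hence $\|Q\|_{L^2}=\Omega(1)$ and $\Pr(|Q|\le\theta)=O(\theta^{1/4})$.

If the second condition fails, then some $\omega_{ij}$ is within $\delta$ of zero, or within $\delta$ of another $\omega_{kl}$, or within $\kappa$ of one of $O(n/\delta)$ multiples of $\delta$. The total probability is $O(n^4\delta^{1/4}+n^3\delta^{-1}\kappa^{1/4})=O(1/n)$. \qed
\end{proof}

A \emph{word} is a formal product of letters $e^{-isB}$, $e^{-isH}$ and $e^{-isD}$. Let $A=A(a)$ be Hermitian with norm $n^{O(1)}$. We call $A$ \emph{available} if there is an algorithm with the following property. Given $n$, $t$ and $\eta$, but not $a$, it outputs in time $\mathrm{poly}(n,|t|,1/\eta)$ a word, with $|s|\le1$ in each letter, that is within $\eta$ of $e^{-itA(a)}$ in operator norm for every regular $a$. For an indexed family of operators, we require one algorithm and one polynomial for all indices.

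By \eqref{eq:sum}, a real linear combination of polynomially many available operators, with known and polynomially bounded coefficients, is available. By \eqref{eq:comm}, so is $i[A,G]$ for available $A$ and $G$. Conjugating a word shows the same for $e^{isA}Ge^{-isA}$, at cost polynomial in $|s|$. We will nest these rules, and the next two lemmas, only a bounded number of times, so all costs remain polynomial. The lemmas adapt ideas from ensemble control, where one pulse sequence must serve systems with unknown parameters \cite{lk}.

Call $\phi:\mathbb R\to\mathbb C$ a \emph{filter} if it does not depend on $a$, is efficiently computable, satisfies $\phi(-\omega)=\overline{\phi(\omega)}$, and has supremum and Lipschitz constant $n^{O(1)}$.

\begin{lemma}\label{lem:filter}
Let $A$ and $G$ be available. Suppose that $G=\sum_jG_j$, where $[A,G_j]=\omega_jG_j$ and $\sum_j\|G_j\|\le n^{O(1)}$. Then $\phi(\ad A)G:=\sum_j\phi(\omega_j)G_j$ is available for every filter $\phi$.
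\end{lemma}
\begin{proof}
Let $\alpha=n^{O(1)}$ be a known bound on $2\|A\|$, and hence on the frequencies $\omega_j$ of the nonzero terms. Multiply $\phi$ by the trapezoid that equals $1$ on $[-\alpha,\alpha]$ and vanishes at $\pm2\alpha$, and extend the result with period $4\alpha$. Its Fej\'er mean of degree $M$ is a sum $\sum_{|k|\le M}c_ke^{is_k\omega}$ with $s_k=\pi k/(2\alpha)$, and has uniform error $n^{O(1)}(\log M)/M$. The $c_k$ are real by the symmetry of $\phi$, are polynomially bounded, and can be computed by quadrature. Therefore
\[
\Big\|\sum_kc_ke^{is_kA}Ge^{-is_kA}-\phi(\ad A)G\Big\|\le n^{O(1)}\frac{\log M}{M}.
\]
Choose $M=\mathrm{poly}(n,|t|,1/\eta)$ so that $|t|$ times this error is at most $\eta/2$, and apply \eqref{eq:sum} to the sum. \qed
\end{proof}

The next lemma removes an unknown coupling strength. A \emph{triple} consists of Hermitian operators $S_1,S_2,S_3$ of norm at most $1$ that satisfy $[S_1,S_2]=2iS_3$ and its cyclic permutations. A triple may be zero for some instances.

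\begin{lemma}\label{lem:unit}
Let $S_1,S_2,S_3$ be a triple. Suppose that $P=JS_1$ and $A=\lambda S_3+A'$ are available, where $A'$ commutes with the triple and the unknown numbers $J,\lambda$ lie in $[\kappa^2,n^{O(1)}]$. Then $S_1$, $S_2$ and $S_3$ are available.
\end{lemma}
\begin{proof}
Use the filters $\phi_1(\omega)=i\omega/\max(|\omega|,\kappa^2)$ and $\phi_2(\omega)=2/\max(|\omega|,\kappa^2)$. Under $P$, the operators $S_2\pm iS_3$ have frequencies $\pm2J$, and $A'$ has frequency $0$. Under $A$, the operators $S_1\pm iS_2$ have frequencies $\pm2\lambda$. Hence
\[
\phi_1(\ad P)A=\lambda S_2,\qquad \phi_2(\ad A)(\lambda S_2)=S_2,\qquad \phi_1(\ad P)S_2=-S_3 .
\]
Lemma~\ref{lem:filter} gives $S_2$ and $S_3$, and their commutator gives $S_1$. \qed
\end{proof}

\begin{proposition}\label{prop:rank}
For all ranks $j\ne k$, the operators $X_j$ and $Z_jZ_k$ are available.
\end{proposition}
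\begin{proof}
Let $\sigma_i=|+\rangle\langle-|$ on qubit $i$, so that $Z_i=\sigma_i+\sigma_i^\dagger$ and $[X_i,\sigma_i]=2\sigma_i$. Put $E_{ij}=\sigma_i\sigma_j+\sigma_i^\dagger\sigma_j^\dagger$ and $F_{ij}=\sigma_i\sigma_j^\dagger+\sigma_i^\dagger\sigma_j$. Then $H=H_E+H_F$, where
\[
H_E=\sum_{i>j}2a_ia_jE_{ij},\qquad H_F=\sum_ia_i^2+\sum_{i>j}2a_ia_jF_{ij}.
\]
Under an operator $\sum_i\lambda_iX_i$, the terms of $E_{ij}$ have frequencies $\pm2(\lambda_i+\lambda_j)$, and those of $F_{ij}$ have frequencies $\pm2(\lambda_i-\lambda_j)$. The Pauli matrices on the span of $|{++}\rangle,|{--}\rangle$ form a triple with $S_1=E_{ij}$ and $S_3=(X_i+X_j)/2$. Those on the span of $|{+-}\rangle,|{-+}\rangle$ form a triple with $S_1=F_{ij}$ and $S_3=(X_i-X_j)/2$. All filters below are even and piecewise linear. Filtering $H$ under $B$ at frequencies $\pm4$ shows that $H_E$, and hence $H_F$, is available.

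\emph{Step 1: the rank operator.} For each window $w$, filter $H_F$ under $D$ with a function that equals $1$ for $|\omega|\in I_w$ and vanishes for $|\omega|\notin[w\delta,(w+1)\delta]$. By regularity, the result is $2a_ia_jF_{ij}$ if $I_w$ contains some $\omega_{ij}$ with $i>j$, and is zero otherwise. Lemma~\ref{lem:unit} with $A=D$ gives $(X_i-X_j)/2$ in the first case and zero in the second. We do not need to know which case occurs. Summing over all windows and adding $\frac{n+1}2B$ gives
\[
K=\sum_{i>j}\frac{X_i-X_j}2+\frac{n+1}2B=\sum_{j=1}^n jX_j .
\]

\emph{Step 2: the extreme pair.} Filtering $H_F$ under $K$ at frequencies $\pm2(n-1)$ gives $2a_na_1F_{n1}$. Lemma~\ref{lem:unit} with $A=K$ then gives $\Delta=X_n-X_1$.

\emph{Step 3: single qubits.} The coefficients of $K+2n\Delta$ are $1-2n,2,3,\dots,n-1,3n$. For $2\le j\le n-1$, the only pair whose coefficients sum to $\pm(3n+j)$ is $\{n,j\}$. Filtering $H_E$ under this operator therefore gives $2a_na_jE_{nj}$, and Lemma~\ref{lem:unit} with $A=B$ gives $X_n+X_j$. Now
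\[
\sum_{j=2}^{n-1}(X_n+X_j)-B-\Delta=(n-4)X_n .
\]
So $X_n$ is available, and every other $X_j$ follows by subtraction.

\emph{Step 4: pairs.} The usual refocusing identity \cite{leung} reads
\begin{equation}\label{eq:refocus}
H-X_jHX_j-X_kHX_k+X_jX_kHX_jX_k=8a_ja_kZ_jZ_k .
\end{equation}
Conjugation by $X_j$ equals conjugation by $e^{-i\pi X_j/2}$, so this operator is available. Apply Lemma~\ref{lem:unit} to the triple $(Z_jZ_k,-Y_jZ_k,X_j)$ with $A=X_j$. \qed
\end{proof}

\subsection{QAOA Implementation}\label{sec:compile}
We now remove $D$ from the list of generators. Define
\[
H_Y=e^{i\pi B/4}He^{-i\pi B/4}=\Big(\sum_ia_iY_i\Big)^2,\qquad B_\tau=e^{i\tau H}Be^{-i\tau H}.
\]
The exponential of either operator is exactly a product of three QAOA factors. The part of $H_Y$ that acts on qubit $i$ is $2a_iY_i\sum_{j\ne i}a_jY_j$, and so
\begin{equation}\label{eq:W}
W:=[H_Y,[H_Y,B]]=16\sum_i\sum_{j,k\ne i}a_i^2a_ja_k\,X_iY_jY_k .
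\end{equation}
The terms with $j=k$ flip one bit and sum to $16D$. The other terms flip three bits. We remove them by averaging
\begin{equation}
G_\tau=-\tfrac1{32}[B_\tau,[B_{-\tau},W]]
\end{equation}
over large random $\tau$. As in randomized Hamiltonian simulation \cite{campbell}, polynomially many samples suffice. Accidental resonances are controlled by the randomness in the low-order digits of the weights.

\begin{lemma}\label{lem:D}
Fix a regular instance $b$ and an axis-parallel cube in $[0,1]^n$ of side $\rho\le\kappa/4$ that contains $b$. Let $a$ be uniform in this cube. Independently, let $\tau_1,\dots,\tau_M$ be independent and uniform on $[-\Theta,\Theta]$, where $\Theta=M/(\kappa\rho)$. Put $\widehat D=\frac1M\sum_lG_{\tau_l}(a)$. Then, for every fixed unit vector $\psi$,
\[
\big(\Ex\|(\widehat D-D(b))\psi\|^2\big)^{1/2}\le5n^5M^{-1/2}+4n^2\rho .
\]
\end{lemma}
\begin{proof}
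Throughout the cube, the ranks agree with those of $b$, and we have $a_i\ge\kappa/2$ and $|a_i-a_j|\ge\kappa/2$ for $i\ne j$. Write $X_i(\tau)=e^{i\tau H}X_ie^{-i\tau H}$. Expanding $G_\tau$ gives at most $4n^5$ unitary terms with coefficients of modulus at most $1/2$. They have the forms
\[
X_j(\pm\tau)PX_i(\mp\tau),\qquad X_j(\tau)X_i(-\tau)P,\qquad PX_j(-\tau)X_i(\tau),
\]
where $P$ is a Pauli string from \eqref{eq:W}. Multiplication by a fixed Pauli string does not affect a bound that holds for all $\psi$, and $\tau$ is symmetric. It therefore suffices to study $X_j(\tau)PX_i(-\tau)$, where $P$ may also be the identity.

Let $x^i$ denote $x$ with bit $i$ flipped. Let $\mathcal F$ be the set of bits that $P$ flips, so that $|\mathcal F|\in\{0,1,3\}$, and let $y$ be $x$ with these bits flipped. Then
\[
X_j(\tau)PX_i(-\tau)|x^i\rangle=e^{i\tau\Omega_x}X_jPX_i|x^i\rangle,
\]
where
\begin{align*}
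\Omega_x&=h(x^i)-h(x)+h(y^j)-h(y)\\
&=-4a_ix_i\sum_{k\ne i}a_kx_k-4a_jy_j\sum_{k\ne j}a_ky_k .
\end{align*}
If $i=j$ and $P=X_i$, then $y=x^i$ and $\Omega_x=0$, so the term equals $X_i$. Such terms occur in $B_\tau WB_{-\tau}$ and in $B_{-\tau}WB_\tau$. Together they contribute $\frac2{32}\cdot16D(a)=D(a)$ to $G_\tau$.

For every other term, we claim that $\Omega_x$ is an affine function of some $a_k$ with slope of modulus at least $2\kappa$. For $k\notin\{i,j\}$, the slope is $-4(a_ix_ix_k+a_jy_jy_k)$. If $i\ne j$, its modulus is at least $4|a_i-a_j|\ge2\kappa$. If $i=j$, then $\mathcal F\ne\{i\}$, so we can choose $k\ne i$ such that $i$ and $k$ are both in $\mathcal F$ or both outside it. Then $y_iy_k=x_ix_k$, and the modulus is $8a_i\ge2\kappa$. This proves the claim.

It follows that $\Omega_x$ has density at most $1/(2\kappa\rho)$. Averaging the term over $\tau$ gives a Pauli string times a diagonal matrix with entries $\sin(\Theta\Omega_x)/(\Theta\Omega_x)$. For every $x$,
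\[
\Ex_a\frac{\sin^2(\Theta\Omega_x)}{(\Theta\Omega_x)^2}\le\frac1{2\kappa\rho}\cdot\frac\pi\Theta=\frac\pi{2M}.
\]
Since $\psi$ is fixed, the averaged term sends $\psi$ to a vector of mean squared norm at most $\pi/(2M)$. Summing over the terms,
\[
\big(\Ex_a\|(\Ex_\tau G_\tau-D(a))\psi\|^2\big)^{1/2}\le2n^5\sqrt{\pi/(2M)} .
\]
Given $a$, the vectors $G_{\tau_l}\psi$ are independent and have norm at most $2n^5$. Their empirical mean thus has root-mean-square error at most $2n^5M^{-1/2}$. Finally, $\|D(a)-D(b)\|\le4n^2\rho$. Adding the three errors proves the lemma. \qed
\end{proof}

A \emph{rank circuit} is a list of gates, indexed by ranks and otherwise independent of $a$, of three kinds. The first two are $e^{-i\theta X_j}$ and $e^{-i\theta Z_jZ_k}$ with $|\theta|\le\pi$. The third is the \emph{query} $e^{-i\theta a_ja_kZ_jZ_k}$ with $|\theta|\le\Gamma$, where $\Gamma\ge1$.

\begin{proposition}\label{prop:compile}
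There is a randomized algorithm that takes a rank circuit $V$ with $L$ gates, but not $a$, and outputs QAOA angles in time $\mathrm{poly}(n,L,\log\Gamma)$. They satisfy $p\le(nL)^{O(1)}$, $T\le\Gamma(nL)^{O(1)}$ and
\[
\Ex\big\|(U(a)-V(a))|+\rangle^{\otimes n}\big\|=O(1/n),
\]
where the expectation is over the instance and the angles.
\end{proposition}
\begin{proof}
The four terms in \eqref{eq:refocus} commute. A query is therefore exactly a product of four letters $e^{\pm i\theta H/8}$ and a bounded number of $X$ rotations. Keep these four letters whole, and replace all other gates by words using Proposition~\ref{prop:rank}. This gives a word $\mathcal W$ with $\|\mathcal W(b)-V(b)\|\le1/n$ for every regular $b$. Let $L_1\ge L$ be a bound on its length. We can take $L_1=(nL)^{O(1)}$, independently of $\Gamma$. Set
\begin{equation}\label{eq:param}
\rho^{-1}=\lceil4n^3L_1\Gamma/\kappa\rceil,\qquad M=n^{12}L_1^2,\qquad \Theta=M/(\kappa\rho).
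\end{equation}
Draw $\tau_1,\dots,\tau_M$ as in Lemma~\ref{lem:D}. Let $\widehat{\mathcal W}(a)$ be $\mathcal W(a)$ with $D$ replaced by $\widehat D$.

For the analysis, tile $[0,1]^n$ with cubes of side $\rho$, and let $b$ be a fresh uniform point in the cube that contains $a$. Then $b$ is uniform on $[0,1]^n$, so by Lemma~\ref{lem:regular} irregular $b$ contribute $O(1/n)$ to the expected error. Condition on a regular $b$. Now $a$ is uniform in the cube, and Lemma~\ref{lem:D} applies with bound $O(1/(nL_1))$. Duhamel's formula gives, for every fixed unit vector $\psi$ and $|s|\le1$,
\begin{align*}
\Ex\|(e^{-is\widehat D}-e^{-isD(b)})\psi\|&\le\sup_{|t|\le1}\Ex\|(\widehat D-D(b))e^{-itD(b)}\psi\|\\
&=O(1/(nL_1)).
\end{align*}
Each $H$ letter changes by at most $2n^2\rho\Gamma\le1/(nL_1)$ when $b$ is replaced by $a$.

Write $\widehat w_l$ and $w_l$ for the letters of $\widehat{\mathcal W}(a)$ and $\mathcal W(b)$. By telescoping,
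\[
\big\|(\widehat{\mathcal W}(a)-\mathcal W(b))|+\rangle^{\otimes n}\big\|\le\sum_l\big\|(\widehat w_l-w_l)\,w_{l-1}\cdots w_1|+\rangle^{\otimes n}\big\| .
\]
The vectors $w_{l-1}\cdots w_1|+\rangle^{\otimes n}$ depend only on $b$, so the expected sum is $O(1/n)$. Also $\|V(a)-V(b)\|\le2L\Gamma\rho\le1/n$.

It remains to implement $e^{-is\widehat D}$. The operator $\widehat D$ is a linear combination of $M$ fourfold commutators of $B$, $H_Y$ and the $B_{\pm\tau_l}$. These have norm at most $n^2$ for every $a$ and every $\tau_l$. Formulas \eqref{eq:sum} and \eqref{eq:comm} thus approximate $e^{-is\widehat D}$ to within $1/(nL_1)$ by $(nL)^{O(1)}$ QAOA factors, whose angles do not depend on $a$. Every angle has size at most $\max(\Theta,\Gamma)\le\Gamma(nL)^{O(1)}$. Rounding the angles to precision $1/(pn^3)$ adds error $O(1/n)$, so only $O(\log(nL\Gamma))$ bits of each $\tau_l$ need to be drawn. \qed
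\end{proof}

\subsection{Differencing Implementation}\label{sec:diff}
The QAOA circuit has no ancillas, so the classical algorithm must use much less than $n$ bits of memory. We use a variant of differencing \cite{kk} that cancels digits in rounds, as in \cite{bkw}, and combines several items at a time, as in \cite{esser}. These ideas are known. We give a proof because we need the space bound and an arbitrary constant $C$.

\begin{lemma}\label{lem:zero}
Let $k,q\ge2$ and $r\ge1$ be integers. Given $N\ge2kq(4k)^r$ integers $y_i$ with $|y_i|<(q^k/2k)^r$, one can find a nonzero $\xi\in\{-1,0,1\}^N$ with $\sum_i\xi_iy_i=0$. This takes time $(kq)^{2k}\,\mathrm{poly}(N,k,r)$ and space $O(N(kr\log q+\log N))$.
\end{lemma}
\begin{proof}
Perform $r$ rounds. In a round, as long as at least $kq$ items are unused, examine $kq$ of them. Since $\binom{kq}{k}>q^k$, exhaustive search finds two distinct $k$-subsets whose sums agree modulo $q^k$. Mark the items in their symmetric difference as used. Pass the difference of the two sums, divided by $q^k$, to the next round as one item.

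A round with $N'\ge2kq$ items produces at least $(N'-kq)/(2k)\ge N'/(4k)$ items. It multiplies the bound on their size by $2k/q^k$. After $r$ rounds, some item remains, and it is an integer of modulus less than $1$, hence zero. The items in each round are scaled signed sums of disjoint nonempty sets of inputs, which gives $\xi$. Besides the current items, we only store a sign and an item index for each input. \qed
\end{proof}

Fix $C>0$ and $n^{-C\log n}\le\varepsilon\le1$. Choose a constant $k\ge2$ with $k/(36\log4k)>C$, and set
\begin{gather*}
q=\lfloor n^{1/6}\rfloor,\qquad r=\Big\lfloor\frac{\log n}{6\log4k}\Big\rfloor,\qquad N=\lceil n^{2/5}\rceil,\\
\Lambda=\lceil\log(n/\varepsilon)\rceil,\qquad m=64N^2(\Lambda+1).
\end{gather*}
Then $2kq(4k)^r\le2kn^{1/3}\le N$, and
\[
r\log(q^k/2k)=\Big(\frac k{36\log4k}-o(1)\Big)\log^2n\ge\Lambda .
\]
So Lemma~\ref{lem:zero} applies, in polynomial time, to any $N$ integers in $[0,2^\Lambda)$.

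To \emph{add $v$ greedily} to $t$ means to replace $t$ by whichever of $t\pm v$ has smaller modulus. If $|v|\le\mu$, the new modulus is at most $\max(\mu,|t|-|v|)$. Hence, after greedily adding numbers $v_i$ of modulus at most $\mu$,
\begin{equation}\label{eq:greedy}
|t_{\rm final}|\le\max\Big(\mu,\ |t_{\rm initial}|-\sum_i|v_i|\Big).
\end{equation}

A \emph{layout} is a uniformly random arrangement of the ranks $1,\dots,m$ into ordered blocks of size $N$, with $64N$ blocks at each level $\ell=0,\dots,\Lambda$. The procedure is shown in Algorithm~\ref{alg:diff}. It stops with an arbitrary output if an integer in line 2 is undefined or lies outside $[0,2^\Lambda)$.

\begin{algorithm}
\caption{Multi-Scale Differencing}\label{alg:diff}
\KwIn{A layout, and estimates with $|\tilde a_j-a_j|\le2^{-\Lambda}n^{-4}$}
\KwOut{A partition $x$ with $x_n=1$}
Set $x_j=(-1)^{n-j}$ for $j>m$, and $t=\sum_{j>m}x_j\tilde a_j$\;
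For each block, with level $\ell$, apply Lemma~\ref{lem:zero} to the integers $\lfloor2^\ell\tilde a_i/\tilde a_{m+1}\rfloor$ of the block to obtain coefficients $\xi_i$\;
For each $i\le m$ with $\xi_i=0$, add $\tilde a_i$ greedily to $t$, and let $x_i$ be the sign used\;
\For{$\ell=0$ \KwTo $\Lambda$}{
  \ForEach{block at level $\ell$}{
    Add the block sum $\tilde v=\sum_i\xi_i\tilde a_i$ greedily to $t$\;
    For each $i$ in the block with $\xi_i\ne0$, let $x_i$ be $\xi_i$ times the sign used\;
  }
}
\KwRet $x$\;
\end{algorithm}

\begin{proposition}\label{prop:diff}
With probability $1-O(1/n)$ over the instance and the layout, Algorithm~\ref{alg:diff} returns $x$ with $d(x)\le\varepsilon$ for all admissible estimates. If the estimates are supplied one at a time, it computes $x_1,\dots,x_m$ in polynomial time and space $n^{4/5}(\log n)^{O(1)}$.
\end{proposition}
\begin{proof}
The algorithm stores only $t$, the first $m+1$ estimates, the signs, and the workspace of Lemma~\ref{lem:zero}. This gives the resource bounds.

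Let $u=a_{m+1}$. The expected number of weights below $1/N$ is at most $n^{3/5}$, while $m\ge n^{4/5}$. By a Chernoff bound, we may assume $u\ge1/N$. Condition on $a_{m+1},\dots,a_n$. In the order given by the layout, the ratios $a_i/u$ for $i\le m$ are independent and uniform on $[0,1]$. Their estimates have error $O(N2^{-\Lambda}n^{-4})$. Except with probability $O(mNn^{-4})=O(n^{-2})$, no ratio is this close to a multiple of $2^{-\Lambda}$. In that case, line 2 uses the exact integers $\lfloor2^\ell a_i/u\rfloor$.

Consider a block at level $\ell$, with $\xi$ computed from these exact integers. They cancel, so
\[
v:=\sum_i\xi_ia_i=u2^{-\ell}\sum_i\xi_i\{2^\ell a_i/u\},
\]
where braces denote fractional parts. The fractional parts are independent, uniform, and independent of $\xi\ne0$. Hence $|v|\le Nu2^{-\ell}$, and $|v|\ge u2^{-\ell}/4$ with probability at least $1/2$. Different blocks are independent. By Hoeffding's inequality, except with probability $(\Lambda+1)e^{-8N}$, every level has at least $16N$ blocks with this lower bound.

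The total error of all estimates is at most $2^{-\Lambda}n^{-3}\le u2^{-\Lambda}$. At every level $\ell$, we therefore have
\[
\max|\tilde v|\le(N+1)u2^{-\ell},\qquad \sum|\tilde v|\ge(4N-1)u2^{-\ell}\ge2(N+1)u2^{-\ell}.
\]
The alternating sum $a_n-a_{n-1}+\cdots\pm a_{m+1}$ lies in $[0,1]$. So $|t|\le2\le2(N+1)u$ after line 3. By \eqref{eq:greedy} and induction, $|t|\le(N+1)u2^{-\ell}$ after level $\ell$. At the end $t=\sum_ix_i\tilde a_i$, and thus $d(x)\le(N+2)2^{-\Lambda}\le\varepsilon$. \qed
\end{proof}

\section{Results and Discussion}
\subsection{Fixed-Angle QAOA}
\begin{theorem}\label{thm:main}
Fix $C>0$, and let $n^{-C\log n}\le\varepsilon\le1$. A randomized polynomial-time algorithm, given only $n$ and $\varepsilon$, outputs angles for the standard QAOA circuit \eqref{eq:qaoa} with
\[
p\le n^{O(1)},\qquad T\le n^{O(1)}/\varepsilon,
\]
such that one measurement gives $d(x)\le\varepsilon$ with probability $1-O(1/n)$. The probability is over the instance, the angles and the measurement. In particular, for each $n$ some deterministic list of angles has the same guarantee.
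\end{theorem}
\begin{proof}
Draw a layout. By Proposition~\ref{prop:compile}, it suffices to construct a rank circuit with $L=n^{O(1)}$ and $\Gamma=n^{O(1)}/\varepsilon$ that succeeds with probability $1-O(1/n)$.

\emph{Encoding.} Describe the computational basis by the variables $z_j=x_jx_n$ for $j<n$, together with $x_n$. The initial state is still $|+\rangle^{\otimes n}$ in these variables. For $j,k<n$, the operators $X_j$, $Z_jZ_n$ and $Z_jZ_k$ act on the $z$ qubits as $X_j$, $Z_j$ and $Z_jZ_k$. Rank circuits therefore provide all one-qubit gates, CNOT gates and Toffoli gates on these $n-1$ qubits, up to a global phase. We first rotate each of them to the logical zero $z_j=1$. Conjugating a query by CNOT and SWAP gates gives $e^{-i\theta a_ja_kZ}$ on any chosen $z$ qubit.

\emph{Reading the weights.} Put $\nu=\lceil4\log n\rceil$ and $\ell_0=\Lambda+2\nu$. The points of $[0,1]$ within $2^{-\ell_0-\nu}$ of a multiple of $2^{-\ell_0}$ form a set of measure $2^{1-\nu}$. The product of two independent uniform weights has density $\ln(1/y)$, so it lies in this set with probability $O(\nu2^{-\nu})$. With probability $1-O(1/n)$, no product $a_ja_k$ lies in the set, and also $a_{n-2}\ge1/2$. Assume that this holds.

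Phase estimation on $\ell_0+2\nu$ qubits then gives the first $\ell_0$ bits of $a_ja_k$ correctly, except with probability $O(2^{-\nu})$. Copy these bits to a register and reverse the estimation. This writes them, with clean workspace, up to a state error $O(2^{-\nu/2})=O(n^{-2})$. The query angles are at most $\Gamma=\pi2^{\ell_0+2\nu}=n^{O(1)}/\varepsilon$. The formulas
\[
a_n=\sqrt{\frac{(a_na_{n-1})(a_na_{n-2})}{a_{n-1}a_{n-2}}},\qquad a_j=\frac{a_ja_n}{a_n}
\]
give estimates with error $O(2^{-\ell_0})$, which are admissible for Algorithm~\ref{alg:diff}.

\emph{Computing the partition.} Reserve $z_1,\dots,z_m$ for the output. Read the estimates one at a time, store those with $j\le m+1$, and accumulate the sum in line 1, erasing each temporary value by reversing its computation. Run the rest of Algorithm~\ref{alg:diff} reversibly, with the layout built into the wiring, and copy $x_1,\dots,x_m$ to the reserved qubits. Then reverse everything except this copy, which returns the other qubits to zero. Finally, set $z_j=(-1)^{n-j}$ for $m<j<n$ with $X$ gates.

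By Proposition~\ref{prop:diff} and the reversible simulation in Section~\ref{sec:tools}, the circuit has polynomial size and needs $n^{4/5}(\log n)^{O(1)}\le n-1-m$ work qubits. The $O(n)$ readings contribute a total error $O(1/n)$. Up to this error, the measurement returns the output $x$ of Algorithm~\ref{alg:diff} or its negative $-x$. Both have the same discrepancy, so Proposition~\ref{prop:diff} gives the success probability. The last statement follows by averaging over the angles. \qed
\end{proof}

The theorem does not rely on weights of infinite precision. Truncating every weight to $\ell$ bits changes the state by at most $2n^2T2^{-\ell}$ and each discrepancy by at most $n2^{-\ell}$. The result thus holds, with $2\varepsilon$ in place of $\varepsilon$, for random $\ell$-bit integers scaled to $[0,1]$, once $\ell$ exceeds $\log(1/\varepsilon)$ by a sufficiently large multiple of $\log n$.

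\subsection{Quantum Annealing}
The lower bound uses the fact that a short evolution is insensitive to a small change in one weight. This is the principle behind continuous-time query bounds \cite{fg}. Mallarapu and Sellke \cite{ms} use a related sensitivity argument against low-degree algorithms for NPP.

\begin{theorem}\label{thm:qa}
Let $\ell\ge0$. Consider any schedule with cost time at most $T$ that is chosen, possibly at random, from the first $\ell$ bits of each weight. Then
\[
\Pr\big(d(x)\le\varepsilon\big)\le2\varepsilon\,(2^\ell+4nT).
\]
\end{theorem}
\begin{proof}
We use the unsorted weights. Fix the internal randomness and $a_2,\dots,a_n$, and let $\psi(y)$ be the final state when $a_1=y$. Let $\psi_x(y)$ be its component with outcome $x$, and put $P_x(y)=\|\psi_x(y)\|^2$. On each dyadic interval $I$ of length $2^{-\ell}$, the schedule is fixed. Since $\|\partial H/\partial a_1\|\le2n$, Duhamel's formula gives $\|\psi'(y)\|\le2nT$ there. By the Cauchy--Schwarz inequality,
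\[
\sum_x|P_x'|\le2\sum_x\|\psi_x\|\,\|\psi_x'\|\le4nT .
\]
Also $\sup_IP_x\le2^\ell\int_IP_x+\int_I|P_x'|$. Summing over $I$ and $x$ gives $\sum_x\sup_yP_x(y)\le2^\ell+4nT$. For each $x$, the values of $y$ with $d(x)\le\varepsilon$ form an interval of length at most $2\varepsilon$. Integrating $P_x$ over this interval and summing over $x$ proves the bound. \qed
\end{proof}

For instance-independent schedules we have $\ell=0$, so a constant success probability requires $T=\Omega(1/(n\varepsilon))$ as $\varepsilon\to0$. Matching Theorem~\ref{thm:main} thus takes annealing time $\Omega(n^{C\log n-1})$, and finding an optimal partition takes time $2^n/n^{O(1)}$. Polynomially many reads, or tuning the schedule to $O(\log n)$ bits of every weight, improve the success bound by only a polynomial factor. Theorem~\ref{thm:qa} also applies to QAOA, and it shows that the cost time in Theorem~\ref{thm:main} is optimal up to a factor $n^{O(1)}$.

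\subsection{Metaheuristic-Integrated QAOA}
An optimizer makes the angles depend on the instance. The next result gives it full knowledge of the weights and unlimited classical computation.

\begin{theorem}\label{thm:meta}
Suppose that a procedure takes $s$ samples from depth-$p$ QAOA circuits. It may choose the angles of each circuit in $[-\Gamma,\Gamma]$, where $\Gamma\ge1$, using the instance and all earlier samples. The probability that some sample has $d(x)\le\varepsilon$ is at most
\[
\frac4n+2s\varepsilon\,(1+4np\Gamma)\,(3\Gamma spn^3)^{2p}.
\]
\end{theorem}
\begin{proof}
Let $P^*(a)$ be the largest success probability of one sample over all allowed angles. By a union bound, the procedure succeeds with probability at most $s\,\Ex P^*(a)$. Round each angle toward zero to a multiple of $1/(spn^3)$. This changes the state by at most $2/(sn)$ and any probability by at most $4/(sn)$. So $P^*(a)$ is at most $4/(sn)$ plus the sum of the success probabilities of all rounded angle lists. There are at most $(3\Gamma spn^3)^{2p}$ such lists. Apply Theorem~\ref{thm:qa} to each, with $\ell=0$ and $T=p\Gamma$. \qed
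\end{proof}

For constant $p$ and polynomial $s$ and $\Gamma$, the best sample therefore has $d\ge n^{-O(1)}$ with probability $1-O(1/n)$. This covers the depth-two circuits of \cite{mss} with all four of their metaheuristics, provided the search range is polynomial when the weights are scaled to $[0,1]$.

\subsection{Comparison}
Table~\ref{tab:compare} summarizes the accuracy of each method with polynomial resources.

\begin{table}[h]
\centering
\caption{Discrepancy on random NPP instances. The quantum bounds hold with probability $1-O(1/n)$. Dividing by $c=\Theta(n)$ gives $R-1$.}\label{tab:compare}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Method & Discrepancy & Source\\
\hline
QA, any instance-independent schedule & $\ge n^{-O(1)}$ & Theorem~\ref{thm:qa}\\
Constant-depth QAOA, bounded optimizer & $\ge n^{-O(1)}$ & Theorem~\ref{thm:meta}\\
Karmarkar--Karp differencing & $n^{-\Theta(\log n)}$ & \cite{kk,yakir}\\
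Fixed-angle QAOA, any constant $C$ & $\le n^{-C\log n}$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

The separation compares the usual resources of the two platforms, namely gate count and annealing time. Both methods need cost time about $1/\varepsilon$ to resolve the relevant digits of the weights. An annealer pays this in running time or in coupling strength. A circuit pays it only in the bit length of $\gamma$, and Proposition~\ref{prop:compile} shows that the two global QAOA operations are enough to make use of those digits.

The results have several limits. The polynomial in Theorem~\ref{thm:main} has a very large degree, which grows with $C$, and the circuit is assumed to be noiseless. It is not a proposal for current hardware, and it does not conflict with the measurements of \cite{mss} at $n\le12$. The circuit runs a classical algorithm, so a classical computer reaches the same accuracy. The lower bounds concern samples produced with the QUBO Hamiltonian $H$. They exclude classical post-processing and arbitrary schedules computed from the full instance. Some such restriction is necessary, since a classical computer could otherwise run Algorithm~\ref{alg:diff} and supply the answer.

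\section{Conclusion}
In this paper, we proved that standard QAOA with fixed angles and polynomial depth reaches discrepancy $n^{-C\log n}$ on random number partitioning, for any constant $C$. Quantum Annealing with an instance-independent schedule needs superpolynomial time for the same accuracy. At constant depth and with bounded angles, no metaheuristic can close the gap. The advantage of annealing seen in small benchmarks is therefore not a limitation of QAOA itself. Future work could reduce the degree of the depth bound, study the effect of noise, and extend rank addressing to other QUBO models and to instances with repeated weights. Whether any polynomial-time quantum algorithm reaches discrepancy $n^{-\omega(\log n)}$ remains open.

\end{document}
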